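\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{ques}[prop]{Question}
\newtheorem{rema}[prop]{Remark}
\newtheorem{exam}[prop]{Example}

\title[Lagrangian K3 surfaces]{Lagrangian K3 surfaces in holomorphic symplectic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{sect:intro}

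Few surfaces are known to embed as Lagrangian submanifolds of irreducible
holomorphic symplectic fourfolds, and those that do have received much
attention. Their deformation theory is due to Voisin and Ran
\cite{Voisin,Ran}. Hassett and Tschinkel determined the classes of
Lagrangian planes \cite{HT}, Beauville computed the invariants of surfaces
fixed by antisymplectic involutions \cite{BeaInv}, and Markman found
arithmetic constraints on smooth Lagrangian surfaces
\cite[\S 7.3]{MarkMod}. The case of blow-ups of the plane appears on a
recent list of open problems \cite[Problem~17]{List}.

A projective surface with trivial canonical bundle is abelian or K3.
Lagrangian abelian surfaces are understood: they are fibers of Lagrangian
fibrations \cite{Amerik,GLR,HW,MatAlmost}, which answers a question of
Beauville \cite{BeaList}. For K3 surfaces, to our knowledge, neither an
example nor an obstruction has been available. The nearest examples are
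Enriques surfaces and, in higher dimensions, the images of moduli spaces of
sheaves on them \cite{Sacca}. These are free quotients, and the passage to
the quotient is forced by the construction.

We show that a K3 surface can be a smooth Lagrangian in the Hilbert square
of another K3 surface. More generally, we decide which classes of minimal
projective surfaces contain a Lagrangian in a fourfold of $K3^{[2]}$ type:
all of them do, apart from the bielliptic surfaces. The precise statement is
Theorem~\ref{theo:main} in Section~\ref{sect:background}.
Section~\ref{sect:sections} produces sections of elliptic surfaces from
Pythagorean triples, and Section~\ref{sect:embedding} turns a pair of such
sections into a Lagrangian embedding. We rely on a device that Kond\=o and
Hulek--Sch\"utt used to construct Enriques involutions, namely, composing an
involution of the base with translation by an anti-invariant section
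\cite{Kondo,HS}. Explicit equations are given in
Section~\ref{sect:examples}. Bielliptic surfaces are excluded in
Section~\ref{sect:bielliptic}.

\section{Background and statement of the theorem}
\label{sect:background}

We work over $\bC$. Let $X$ be a projective fourfold of $K3^{[2]}$ type,
i.e., a deformation of the Hilbert scheme $S^{[2]}$ of a K3 surface $S$.
Write $\sigma$ for its symplectic form. Recall from \cite{BeaJDG} that
$S^{[2]}$ is the quotient of the blow-up $\Bl_{\Delta}(S\times S)$ of the
diagonal by the exchange of factors, and that $\sigma$ pulls back to
$\mathrm{pr}_1^*\sigma_S+\mathrm{pr}_2^*\sigma_S$.

A {\em Lagrangian surface} is a smooth connected closed surface
$Z\subset X$ with $\sigma|_Z=0$. Its normal bundle is $\Omega^1_Z$, whence
\begin{equation} \label{eqn:chern}
Z\cdot Z=c_2(Z), \qquad c_2(X)\cdot Z=2c_2(Z)-K_Z^2.
\end{equation}
We use the Beauville--Bogomolov form $\left(\,,\right)$ to identify
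$H_2(X,\bQ)$ with $H^2(X,\bQ)$. The following facts are needed only in
Section~\ref{sect:bielliptic} and Remark~\ref{rema:general}:
\begin{enumerate}
\item[(F1)] On real $(1,1)$-classes, $\int_X\alpha\beta\sigma\bar{\sigma}$
is a fixed positive multiple of $\left(\alpha,\beta\right)$. The form has
signature $(1,\rho(X)-1)$ on $\Pic(X)$ \cite{BeaJDG}.
\item[(F2)] We have $H^4(X,\bQ)=\operatorname{Sym}^2H^2(X,\bQ)$ and
$\int_X\alpha^4=3\left(\alpha,\alpha\right)^2$. Moreover,
$c_2(X)=\frac{6}{5}q^{\vee}$, where $q^{\vee}$ is the dual of the
Beauville--Bogomolov form \cite{OGrady}.
\item[(F3)] Classes in the open positive cone of $\Pic(X)_{\bR}$ are big
\cite{Huy}.
\item[(F4)] If $f\in \Pic(X)$ is primitive, isotropic, and positive on an
ample class, then $h^0(X,f)\ge 3$. Indeed, on a very general deformation of
$(X,f)$ the line bundle $f$ defines a fibration over $\bP^2$
\cite[Th.~1.3]{MarkLag}, \cite{MatIso}, and $h^0$ is upper semicontinuous.
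\item[(F5)] At a Lagrangian surface $Z$, the Hilbert scheme of $X$ is smooth
of dimension $h^0(\Omega^1_Z)$ \cite{Voisin,Ran}.
\end{enumerate}

\begin{exam} \label{exam:classical}
Five classes of the Enriques--Kodaira classification have classical
Lagrangian representatives in $S^{[2]}$:
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
{\bf Class} & {\bf Surface} & {\bf Data on $S$} \\
\hline
rational & $N^{[2]}\simeq \bP^2$ & $N$ a smooth rational curve \\
\hline
irrational ruled & $\bP(T_S|_N)$ & $N$ smooth of positive genus \\
\hline
abelian & $N\times N'$ & disjoint smooth elliptic fibers \\
\hline
Enriques & $S/\iota$ & $\iota$ a free involution \\
\hline
general type & $N^{[2]}$ & $N$ smooth, not hyperelliptic \\
\hline
\end{tabular}
\end{center}
\end{exam}

The three remaining classes are the subject of our main result.

\begin{theo} \label{theo:main}
\
\begin{enumerate}
\item There is a projective K3 surface $S$ such that $S^{[2]}$ contains a
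Lagrangian K3 surface.
\item There is a projective K3 surface $S$ such that, for every odd $g\ge 1$,
the fourfold $S^{[2]}$ contains a minimal Lagrangian surface of Kodaira
dimension one with $\chi(\cO)=2$ and irregularity $g$.
\item No projective fourfold of $K3^{[2]}$ type contains a bielliptic
Lagrangian surface.
\end{enumerate}
\end{theo}

Thus a Lagrangian surface with trivial canonical bundle need not be a fiber
of a Lagrangian fibration; it can be simply connected and rigid.

\section{Sections from Pythagorean triples}
\label{sect:sections}

Let $\Gamma=\bP^1$. Fix quadratic forms $a,b\in H^0(\Gamma,\cO(2))$ such
that $ab(a-b)$ has six simple zeros. Let $Y\ra \Gamma$ be the minimal
resolution of the Weierstrass fibration
$$y^2=x(x-a)(x-b),$$
where $x$ and $y$ take values in $\cO(2)$ and $\cO(3)$. This is a rational
elliptic surface with six singular fibers, all of type $I_2$. The component
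of such a fiber that misses the zero section is the exceptional curve over
the singular point of the Weierstrass model. There are four sections killed
by two, and they cut out the $2$-torsion of every smooth fiber.

Let $C\ra \Gamma$ be a finite morphism of degree $d$ from a smooth connected
curve, \'etale over the zeros of $ab(a-b)$. Then
$$Y_C:=Y\times_{\Gamma}C$$
is a smooth relatively minimal elliptic surface. We have $c_2(Y_C)=12d$, the
canonical bundle is the pull-back of $K_C\otimes\cO_{\Gamma}(1)$, and all
holomorphic one-forms come from $C$ \cite[Ch.~V]{BHPV}. We regard a section
$s$ of $Y_C\ra C$ as a $\Gamma$-morphism $C\ra Y$. It determines an
automorphism
$$\tau_s:Y_C\ra Y_C, \qquad (p,c)\mapsto (p+s(c),c).$$
We record three standard observations.
\begin{enumerate}
\item[(E1)] The automorphism $\tau_s$ acts trivially on holomorphic
two-forms, as these are locally wedge products of $dx/y$ with one-forms from
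$C$.
\item[(E2)] If $s(c)$ lies on the non-identity component of a singular fiber,
then $\tau_s$ has no fixed point on that fiber. It exchanges the two
components, so a fixed point would be a node whose branches are exchanged.
This is impossible, because $dx/y$ is invariant and has opposite nonzero
residues on the two branches.
\item[(E3)] Let $K$ be the function field of $C$, and trivialize
$\cO_{\Gamma}(1)$ at the generic point. There is a homomorphism from the
group of sections to $(K^*/K^{*2})^2$, given away from the $2$-torsion by
$(x,y)\mapsto (x,x-a)$, whose kernel consists of the sections divisible by
two. This is the usual $2$-descent \cite[\S X.1]{Silverman}, which is valid
over any field of characteristic zero.
\end{enumerate}

\begin{defi}
A {\em Pythagorean triple} consists of nonzero forms $U,V,W$ on $\Gamma$, of
the same degree $n\ge 0$ and without common zero, with
$$U^2=V^2+W^2.$$
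Its {\em modulus} is the form
$$M=aU^2-bW^2$$
of degree $2n+2$. The triple is {\em admissible} if $M$ and $ab(a-b)$ have
no common zero.
\end{defi}

\begin{lemm} \label{lemm:triple}
Let $(U,V,W)$ be admissible and suppose that $M=\mu^2$ on $C$, where $\mu$
is a section of the pull-back of $\cO_{\Gamma}(n+1)$. Then
\begin{equation} \label{eqn:section}
x=\frac{abV^2}{\mu^2}, \qquad y=\frac{ab(b-a)UVW}{\mu^3}
\end{equation}
defines a section $P$ of $Y_C$ with the following properties:
\begin{enumerate}
\item its image under {\rm (E3)} is $(ab,a(b-a))$, independently of the
triple;
\item it meets the non-identity component of every singular fiber;
\item $P(c)=0$ if and only if $\mu(c)=0$, and $P$ is transverse to the zero
section at each simple zero of $\mu$.
\end{enumerate}
\end{lemm}
\begin{proof}
The relation $U^2=V^2+W^2$ gives
$$x-a=\frac{a(b-a)U^2}{\mu^2}, \qquad x-b=\frac{b(b-a)W^2}{\mu^2}.$$
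The Weierstrass equation and the first assertion follow.

At a zero of $ab(a-b)$ we have $\mu\neq 0$ and $y=0$. If $a$ or $b$ vanishes
then $x=0$, and if $a=b$ then $x=a$. In each case $P$ passes through the
singular point of the Weierstrass model, so it meets the exceptional curve.

At a zero of $\mu$ we have $ab\neq 0$. We also have $V\neq 0$, for otherwise
$U^2=W^2\neq 0$ and $M=(a-b)U^2\neq 0$ there. So the polar divisor of $x$ is
twice the divisor of $\mu$. On the other hand, it is twice the divisor along
which $P$ meets the zero section.
\end{proof}

Observe that replacing $\mu$ by $-\mu$ replaces $P$ by $-P$.

\section{Construction of the embedding}
\label{sect:embedding}

Here is the plan. A quadratic base change of $Y$ is a K3 surface $S$, whose
covering involution $\iota$ identifies the fibers in pairs. The graph of
$\iota$ is Lagrangian in $S\times S$, and it stays so when composed with a
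fiberwise translation. We translate by a {\em two-valued} section. The
difficulty is to keep the two resulting sheets apart, since they tend to meet
at the nodes of the singular fibers. By (E2), this does not happen if the two
values differ by a section as in Lemma~\ref{lemm:triple}.

Fix two admissible triples, with moduli $M_1$ and $M_2$, such that
\begin{enumerate}
\item[(H1)] $M_1=\kappa L^2$, where $\kappa$ is a quadratic form with distinct
zeros $\alpha,\beta\in\Gamma$;
\item[(H2)] $M_2$ has only simple zeros, and $M_2(\alpha)\neq 0$.
\end{enumerate}
We allow $M_2(\beta)=0$; this is the case that yields K3 surfaces.

None of $M_1$, $M_2$, $M_1M_2$ is a square. Adjoining square roots $\mu_1$ and
$\mu_2$ of $M_1$ and $M_2$ therefore gives a smooth connected Galois cover
$C\ra \Gamma$ with group
$$\{1,\ k_1,\ k_2,\ j=k_1k_2\},$$
where $k_i$ changes the sign of $\mu_i$ and fixes the other root. The cover
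is branched only at points where the fiber of $Y$ is smooth. The nontrivial
stabilizers are as follows:
\begin{center}
\begin{tabular}{|l|c|}
\hline
{\bf Point of $\Gamma$} & {\bf Stabilizer} \\
\hline
$\alpha$ & $\left<k_1\right>$ \\
\hline
a zero of $M_2$ other than $\beta$ & $\left<k_2\right>$ \\
\hline
$\beta$, if $M_2(\beta)\neq 0$ & $\left<k_1\right>$ \\
\hline
$\beta$, if $M_2(\beta)=0$ & $\left<j\right>$ \\
\hline
\end{tabular}
\end{center}
As $M_2$ has at least two zeros, both $k_1$ and $k_2$ have fixed points.
Let $P_1$ and $P_2$ be the sections of $Y_C$ given by \eqref{eqn:section}.

\begin{lemm} \label{lemm:half}
There is a section $s$ of $Y_C$ that vanishes at the fixed points of $j$ and
satisfies
$$2s=P_1+P_2, \qquad s\circ k_2=s-P_2, \qquad s\circ j=-s.$$
\end{lemm}
\begin{proof}
By Lemma~\ref{lemm:triple} and (E3), there is a section $s$ with
$2s=P_1+P_2$. For $i=1,2$, composition with $k_i$ negates $P_i$ and fixes the
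other section, so
$$s-s\circ k_i-P_i$$
is killed by two. It vanishes at a fixed point of $k_i$, because $\mu_i$
vanishes there. The fiber over that point is smooth, so this $2$-torsion
section is zero. Thus $s\circ k_i=s-P_i$ and
$$s\circ j=s-P_1-P_2=-s.$$
These identities hold for every choice of $s$.

Suppose $j$ has fixed points. There are then two of them, $c_0$ and $k_2c_0$,
and $P_1(c_0)=P_2(c_0)=0$. Hence $s(c_0)$ is a $2$-torsion point. After
subtracting a $2$-torsion section we may assume $s(c_0)=0$, and then
$s(k_2c_0)=s(c_0)-P_2(c_0)=0$.
\end{proof}

Let
$$t:C\ra T:=C/k_2$$
be the quotient map. The curve $T\simeq \bP^1$ is the double cover of
$\Gamma$ branched at $\alpha$ and $\beta$, so
$$S:=Y_T$$
is a K3 surface. Write $\iota$ for the covering involutions of $T\ra\Gamma$
and $S\ra Y$. We have $t\circ j=\iota\circ t$, and
$\iota^*\sigma_S=-\sigma_S$ because $Y$ is rational.

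By Lemma~\ref{lemm:half}, the formula
$$J(p,c)=(p+s(c),jc)$$
defines an involution of $Y_C$. Its fixed locus $F$ is the union of the
fibers over the fixed points of $j$. This is either empty or a pair of smooth
elliptic curves, so
$$Z:=Y_C/J$$
is a smooth projective surface. Consider the morphism
$$
\varphi:Y_C\ra S\times S, \qquad
\varphi(p,c)=\bigl((p,t(c)),\,(p+s(c),\iota t(c))\bigr).
$$
If $\varphi_1$ denotes its first component then the second is
$\varphi_1\circ J$. Thus $\varphi$ intertwines $J$ with the exchange of
factors.

\begin{lemm} \label{lemm:embed}
The morphism $\varphi$ lifts to a closed embedding
$$Y_C\hookrightarrow \Bl_{\Delta}(S\times S).$$
\end{lemm}
\begin{proof}
{\em The preimage of $\Delta$ is $F$.} Suppose $\varphi(p,c)\in\Delta$. Then
$t(jc)=t(c)$, so $c$ is fixed by $j$ or by $k_1$. In the second case the
fiber is smooth, $\mu_1(c)=0$, and $\mu_2(c)\neq 0$. This gives
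$2s(c)=P_2(c)\neq 0$, which contradicts $p+s(c)=p$. So $(p,c)\in F$. The
converse is clear.

{\em Points are identified only along $F$.} Two distinct points with the same
image have the form $(p,c)$ and $(p,k_2c)$, where $k_2c\neq c$ and
$$p+s(c)=p+s(k_2c)=p+s(c)-P_2(c).$$
So translation by $P_2(c)$ has a fixed point. By (E2) and
Lemma~\ref{lemm:triple} the fiber is smooth, whence $P_2(c)=0$ and
$\mu_2(c)=0$. A zero of $\mu_2$ is fixed by $k_2$ or by $j$. Hence $c$ is
fixed by $j$, and both points lie on $F$.

The remaining steps take place near smooth fibers. Over a small disc in
$\Gamma$, we write $Y$ as the quotient of the product of $\bC$ with the disc
by a holomorphically varying lattice. Let $w$ be the coordinate on $\bC$;
the group law is addition in $w$, and sections lift locally to holomorphic
functions.

{\em The morphism $\varphi$ is an immersion.} The component $\varphi_1$ is
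\'etale except along the fibers over the fixed points of $k_2$. At such a
point $\mu_2$ has a simple zero. Choose a local coordinate $r$ on $C$ with
$k_2^*r=-r$, and lift $s$ to a function $s(r)$. Then $s(r)-s(-r)$ is a lift
of $P_2$ vanishing at $r=0$. By Lemma~\ref{lemm:triple} this zero is simple,
so $s'(0)\neq 0$. The two fiber coordinates of $\varphi(w,r)$ are $w$ and
$w+s(r)$, and their differentials are independent.

{\em The blow-up separates the components of $F$.} Assume $j$ has fixed points
$c_+$ and $c_-=k_2c_+$. The map $t$ is \'etale at both. Choose a local
coordinate $u$ on $T$ at their common image with $\iota^*u=-u$, and use it as
a coordinate on $C$ near $c_+$ and near $c_-$. Lift $s$ near $c_{\pm}$ to a
function $s_{\pm}(u)$ with $s_{\pm}(0)=0$. On the two sheets we have
$$\varphi(w,u)=\bigl((w,u),\,(w+s_{\pm}(u),-u)\bigr).$$
The ideal of $\Delta$ pulls back to $(s_{\pm}(u),2u)=(u)$, which is
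invertible. So $\varphi$ lifts to the blow-up, and the lift sends the point
$(w,0)$ on either sheet to the normal direction
$$[\,s'_{\pm}(0):-2\,]$$
at the point $(w,0)$ of $\Delta\simeq S$. Now $s_+-s_-$ is a lift of $P_2$
near $c_+$, where $\mu_2$ has a simple zero. By Lemma~\ref{lemm:triple} we
have $s'_+(0)\neq s'_-(0)$, so the two directions are distinct.

Thus the lift is an injective immersion of a compact complex manifold.
\end{proof}

\begin{prop} \label{prop:Z}
The surface $Z$ embeds in $S^{[2]}$ as a Lagrangian surface. It is minimal,
$\chi(\cO_Z)=2$, and its irregularity is the genus $g$ of the double cover
$R\ra\Gamma$ defined by $\sqrt{\kappa M_2}$. If $g=0$ then $Z$ is a K3
surface; otherwise it has Kodaira dimension one.
\end{prop}
\begin{proof}
The embedding of Lemma~\ref{lemm:embed} is equivariant for $J$ and the
exchange of factors. Taking invariants under a finite group is exact in
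characteristic zero, so we obtain a closed embedding
$Z\hookrightarrow S^{[2]}$. The second component of $\varphi$ is
$\iota\circ\varphi_1\circ\tau_s$. Hence $\sigma$ pulls back on $Y_C$ to
$$
\varphi_1^*\sigma_S+\tau_s^*\varphi_1^*\iota^*\sigma_S
=\varphi_1^*\sigma_S-\tau_s^*\varphi_1^*\sigma_S,
$$
which vanishes by (E1).

We have $R=C/j$, and $Z$ is fibered over $R$ in curves of genus one. The
double cover $\pi:Y_C\ra Z$ is ramified along $F$, which has Euler number
zero, so
$$c_2(Z)=\tfrac{1}{2}c_2(Y_C)=24.$$
Since $F$ is the preimage of the ramification divisor of $C\ra R$, the line
bundle $\pi^*K_Z=K_{Y_C}(-F)$ is the pull-back of
$K_R\otimes\cO_{\Gamma}(1)$. The latter has degree $2g$ on $R$. Thus $K_Z$ is
numerically equivalent to $2g$ fibers of $Z\ra R$. In particular it is nef
of square zero, and Noether's formula gives $\chi(\cO_Z)=2$. The holomorphic
one-forms on $Z$ are the $j$-invariant one-forms on $C$, so the irregularity
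is $g$. If $g=0$ then $K_Z$ is numerically trivial and $\chi(\cO_Z)=2$, which
characterizes K3 surfaces. If $g>0$ the Kodaira dimension is one.
\end{proof}

\section{Explicit examples}
\label{sect:examples}

Let $z$ be an affine coordinate on $\Gamma$ and set
$$a=16(z^2+5z-7), \qquad b=-(57z^2+22z+81),$$
so that
$$a-b=73z^2+102z-31.$$
The three quadratics in these expressions have discriminants $53$, $-17984$,
and $19\cdot 32^2$. They are irreducible over $\bQ$ and pairwise
non-proportional, so $ab(a-b)$ has six simple zeros, none of them rational.

\subsection{A Lagrangian K3 surface}
Take the triples
$$(z^2+1,\ z^2-1,\ 2z) \qquad \text{and} \qquad (5,3,4).$$
Their moduli are
\begin{align*}
M_1&=a(z^2+1)^2-4bz^2\\
   &=16z^6+80z^5+148z^4+248z^3+116z^2+80z-112\\
   &=4(2z-1)(2z+7)(z^2+z+2)^2,\\
M_2&=25a-16b=16(2z-1)(41z+94).
\end{align*}
Both are prime to $ab(a-b)$, and neither vanishes at infinity. Conditions
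(H1) and (H2) hold with
$$\alpha=-7/2, \qquad \beta=1/2.$$
Since $M_2(\beta)=0$, the cover $R\ra\Gamma$ is branched only at $-7/2$ and
$-94/41$. So $g=0$, and Proposition~\ref{prop:Z} gives a Lagrangian K3 surface
in $S^{[2]}$, where $S$ is the minimal model of
$$v^2=(2z-1)(2z+7), \qquad y^2=x(x-a)(x-b).$$
This proves the first part of Theorem~\ref{theo:main}.

\begin{rema}
The example is not isolated. A sextic $M_1$ has the form
$a(z^2+1)^2-4bz^2$, with $a$ and $b$ quadratic, exactly when the coefficients
of $z$ and $z^5$ agree. For $M_1=\kappa L^2$ this is one equation on a pair
of quadratics $\kappa$ and $L$. As second triple we take the value of the
first at a zero $\beta$ of $\kappa$, which forces $M_2(\beta)=0$. The other
hypotheses are open conditions, so all nearby solutions of this equation give
Lagrangian K3 surfaces.
\end{rema}

\begin{rema} \label{rema:general}
A K3 surface of Picard number one is never Lagrangian in a fourfold of
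$K3^{[2]}$ type. Given a surface $Z\subset X$, define an endomorphism $A$ of
$H^2(X,\bQ)$ by $\left(A\xi,\xi'\right)=\int_Z\xi\xi'$. By (F2), the class
of $Z$ is a symmetric tensor, which we view as a self-adjoint endomorphism
$B$. We have $A=2B+(\tr B)\operatorname{id}$, so $\tr A=25\tr B$, and
$Z\cdot Z=\tr(AB)$. Therefore
$$
c_2(X)\cdot Z=\tfrac{6}{5}\tr A, \qquad
Z\cdot Z=\tfrac{1}{2}\tr(A^2)-\tfrac{1}{50}(\tr A)^2.
$$
For a Lagrangian K3 surface, \eqref{eqn:chern} gives $\tr A=40$ and
$\tr(A^2)=112$, so $A$ has rank at least two. But $H^2(X,\bQ)$ restricts to
classes of type $(1,1)$ on $Z$, so this rank is at most $\rho(Z)$.
\end{rema}

\subsection{Properly elliptic surfaces}
Keep $a$ and $b$, but let $(5,3,4)$ be the {\em first} triple. Then
$$M_1=\kappa=16(2z-1)(41z+94),$$
which determines $S$. Fix $n\ge 0$ and take as second triple
$$(A^2+B^2,\ A^2-B^2,\ 2AB),$$
where now $A$ and $B$ are general forms of degree $n$. The zero scheme of
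$M_2$ is the intersection, in $\Gamma\times\bP^1$, of the graph of
$[\xi:\eta]=[A:B]$ with the curve
$$a\,(\xi^2+\eta^2)^2=4b\,\xi^2\eta^2.$$
This curve contains no fiber over $\Gamma$, since $a$ and $b$ are coprime.
It meets a general such fiber in four distinct points, so it is reduced. The
graph is a general member of a base-point-free linear system. By Bertini's
theorem it meets the curve transversally, and it avoids the finitely many
points of the curve over the zeros of $ab(a-b)\kappa$.

Thus the second triple is admissible, (H2) holds, and $\kappa M_2$ has $4n+4$
simple zeros. We find $g=2n+1$, and the second part of
Theorem~\ref{theo:main} follows from Proposition~\ref{prop:Z}.

\section{Exclusion of bielliptic surfaces}
\label{sect:bielliptic}

We recall some properties of a bielliptic surface $Z$
\cite[\S V.5]{BHPV}. We have $c_2(Z)=0$, and $K_Z$ is torsion but not
trivial. The space of holomorphic one-forms is spanned by a nowhere vanishing
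form $\eta$. There are no curves of negative self-intersection. The space
$H^2(Z,\bR)$ has a basis $e_1,e_2$ of positive multiples of the fiber classes
of the two elliptic fibrations, with
$$e_1^2=e_2^2=0, \qquad e_1\cdot e_2=1.$$
We take $e_1$ to come from the Albanese fibration, so that the class of
$\sqrt{-1}\,\eta\wedge\bar{\eta}$ is a positive multiple of $e_1$. Smooth
deformations of $Z$ are again bielliptic.

Assume that $Z\subset X$ is Lagrangian. We will show that its deformations
sweep out an isotropic divisor, and deduce that $K_Z$ is trivial.

By (F5), there is a smooth connected curve $B$, open in the Hilbert scheme of
$X$ and containing $[Z]$, that parametrizes smooth surfaces $Z_t$. They are
bielliptic, and they are Lagrangian since the class of $\sigma$ restricts to
zero on them. Let $\cZ\ra B$ be the universal family and
$\nu:\cZ\ra X$ the projection. A nonzero tangent vector to $B$ at $t$ gives a
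nonzero section $\eta_t$ of $N_{Z_t/X}\simeq\Omega^1_{Z_t}$, which vanishes
nowhere. So $\nu$ is an immersion, and its normal bundle satisfies
$$N_{\nu}|_{Z_t}\simeq \Omega^1_{Z_t}/\cO_{Z_t}\eta_t\simeq K_{Z_t}.$$
The closure of $\nu(\cZ)$ is a prime divisor $D$. The differential of an
equation of $D$ is a nonzero section of $N_{\nu}^{-1}\otimes\nu^*\cO_X(D)$.
Hence
\begin{equation} \label{eqn:nonzero}
H^0\bigl(Z_t,\ \cO_X(D)|_{Z_t}\otimes K_{Z_t}^{-1}\bigr)\neq 0
\qquad \text{for general } t.
\end{equation}
Let $x_1,x_2\in\Pic(X)_{\bR}$ be the push-forwards of $e_1$ and $e_2$.

\begin{lemm} \label{lemm:isotropic}
The classes $x_1$ and $x_2$ are nonzero, isotropic, and proportional.
\end{lemm}
\begin{proof}
They have positive degree with respect to an ample class, so they are
nonzero. Let $G\subset X$ be a prime divisor and $t$ a general point near
$[Z]$. The restriction of $G$ to $Z_t$ is numerically equivalent to an
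effective divisor, possibly zero. This is clear if $G\neq D$, and it follows
from \eqref{eqn:nonzero} if $G=D$. The classes $e_i$ remain nef on $Z_t$, as
that surface has no negative curves. So $\left(x_i,G\right)\ge 0$ for all
$G$. By (F3), $x_i$ is non-negative on the positive cone. That cone is
self-dual, so $x_i$ lies in its closure.

For $\xi,\xi'\in H^2(X,\bR)$ we have
$$
\int_Z\xi\xi'=\left(x_1,\xi\right)\left(x_2,\xi'\right)
+\left(x_2,\xi\right)\left(x_1,\xi'\right),
$$
whence $q^{\vee}\cdot Z=2\left(x_1,x_2\right)$. This vanishes by (F2) and
\eqref{eqn:chern}. In signature $(1,\rho(X)-1)$, two nonzero orthogonal
vectors in the closed positive cone are isotropic and proportional.
\end{proof}

\begin{lemm} \label{lemm:D}
The class of $D$ is a positive multiple of $x_1$.
\end{lemm}
\begin{proof}
Let $t$ be a local coordinate on $B$. Since $\nu^*\sigma$ vanishes on the
fibers, it equals $dt\wedge\eta_t$, and
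$$
\nu^*(\sigma\wedge\bar{\sigma})=
\bigl(\sqrt{-1}\,dt\wedge d\bar{t}\,\bigr)\wedge
\bigl(\sqrt{-1}\,\eta_t\wedge\bar{\eta}_t\bigr).
$$
The class of $\sqrt{-1}\,\eta_t\wedge\bar{\eta}_t$ spans the image of
$\bigwedge^2H^1(Z_t,\bR)$ in $H^2(Z_t,\bR)$. Its push-forward to $X$
therefore lies on a line independent of $t$, and equals $\lambda(t)x_1$ with
$\lambda(t)>0$. For a closed real $(1,1)$-form $\xi$ on $X$, integration
along the fibers gives
$$
\deg(\cZ/D)\int_D\xi\,\sigma\bar{\sigma}
=\left(x_1,\xi\right)\int_B\lambda(t)\sqrt{-1}\,dt\wedge d\bar{t}.
$$
The last integral is positive and independent of $\xi$; taking $\xi$ K\"ahler
shows that it is finite. By (F1), the left side is a fixed positive multiple
of $\left(D,\xi\right)$.
\end{proof}

\begin{proof}[Proof of the third part of Theorem~\ref{theo:main}]
Write $\cO_X(D)=f^{\otimes m}$ with $f\in\Pic(X)$ primitive and $m\ge 1$. By
Lemmas~\ref{lemm:isotropic} and \ref{lemm:D}, the class $f$ is isotropic and
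orthogonal to $x_1$ and $x_2$. So $f$ is numerically trivial on every $Z_t$.

A member of $|f|$ that contains $D$ must equal $D$, for reasons of degree. By
(F4), some member does not contain $D$, and thus does not contain a general
$Z_t$. Hence $f|_{Z_t}$ is numerically trivial and has a nonzero section, so
it is trivial. It follows that $\cO_X(D)|_{Z_t}$ is trivial as well. Now
\eqref{eqn:nonzero} gives a nonzero section of $K_{Z_t}^{-1}$. This is
impossible for a nontrivial torsion line bundle.
\end{proof}

Our results leave the following open.

\begin{ques}
Which K3 surfaces are Lagrangian in a fourfold of $K3^{[2]}$ type? Can a K3
surface be Lagrangian in a fourfold of generalized Kummer type?
\end{ques}

\end{document}
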